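# A short proof of the Laca–Li dilation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Li proved that a contractive covariant representation $(\phi,T)$ of a right LCM dynamical system has an isometric covariant dilation if and only if $\phi$ is completely positive, and that the minimal dilation is unique. We give a short, self-contained proof of the full theorem. We apply Stinespring's construction once, to the map $v_pav_q^*\mapsto T_p\phi(a)T_q^*$ on a concrete $*$-algebra. Positivity follows from a two-term Pythagorean identity that replaces a sum by two shorter sums.

## 1. The theorem

We use the definitions of [5]. Let $P$ be a *right LCM monoid*: a left-cancellative monoid, with identity $e$, in which each $pP\cap qP$ is either empty or of the form $rP$. We allow nontrivial invertible elements and do not need right cancellation.

Let $\alpha$ be an action of $P$ by injective $*$-endomorphisms of a unital C\*-algebra $A$, with $\alpha_e=\mathrm{id}$, and put $E_p=\alpha_p(1)$. The triple $(A,P,\alpha)$ is a *right LCM dynamical system* if every $\alpha_p(A)$ is an ideal of $A$ and

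$$
E_pE_q=\begin{cases}E_r&\text{if } pP\cap qP=rP,\\ 0&\text{if } pP\cap qP=\emptyset.\end{cases}\tag{1}
$$

A *contractive covariant representation* $(\phi,T)$ on a Hilbert space $H$ consists of a unital $*$-preserving linear map $\phi:A\to\mathcal B(H)$ and a unital representation $T$ of $P$ by contractions on $H$, such that

$$
T_p\phi(a)T_p^*=\phi(\alpha_p(a))\qquad(p\in P,\ a\in A).\tag{2}
$$

It is *isometric* if $\phi$ is a $*$-homomorphism and every $T_p$ is an isometry.

An *isometric covariant dilation* of $(\phi,T)$ is an isometric covariant representation $(\pi,V)$ on a Hilbert space $K\supseteq H$ with $P_H\pi(a)|_H=\phi(a)$ and $P_HV_p|_H=T_p$. It is *minimal* if the vectors $\pi(a)V_ph$, for $a\in A$, $p\in P$ and $h\in H$, span a dense subspace of $K$. (In [5] one takes $a\in AE_p$. This gives the same vectors, since $\pi(E_p)V_p=V_p$.)

**Theorem** (Laca–Li [5, Theorem 5.1]). *A contractive covariant representation $(\phi,T)$ of a right LCM dynamical system has an isometric covariant dilation if and only if $\phi$ is completely positive. In that case there is a minimal dilation, and any two minimal dilations are intertwined by a unitary that fixes $H$ pointwise.*

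## 2. Earlier work and what is new

The theorem contains Stinespring's theorem [10] for unital maps. It also implies B. Li's Brehmer-type criterion for Nica-covariant co-extensions [6], and hence the Frazho–Bunce–Popescu dilation of row contractions (see [9]).

To our knowledge, the only earlier proof of the full theorem is that of [5, Sections 4–5]. The later papers [2, 7] treat different dilation problems for right LCM monoids. The proof in [5] has three main parts.

1. It introduces three-variable "kernel systems", proves a Naimark dilation theorem for them, and verifies their axioms for a kernel built from $(\phi,T)$.
2. It proves positivity of an $n\times n$ kernel matrix by cutting it into $2^n$ pieces, using the atoms generated by $E_{p_1},\dots,E_{p_n}$. Each piece is then factored through a least common multiple of a subset of the $p_i$.
3. The resulting dilation is at first only weakly covariant. The proof therefore establishes an explicit formula for $V_p^*$ and uses it to show that $V_pV_p^*=\pi(E_p)$.

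Our contribution is a proof that needs none of these. Its main new ingredient is the induction in Step 4, based on the identity

$$
\langle\xi,\xi\rangle=\langle v_p^*\xi,v_p^*\xi\rangle+\langle(1-E_p)\xi,(1-E_p)\xi\rangle .
$$

For a suitable $p$, both vectors on the right are shorter sums than $\xi$. This replaces part 2. Because we work with a $*$-algebra, Stinespring's usual construction replaces part 1 and supplies the adjoints automatically. Covariance follows from the same fact as the displayed identity, so part 3 disappears. In exchange we need two short algebraic checks, Steps 2 and 3.

Several ingredients are borrowed, although we prove all that we use. The left inverses $\beta_p$ appear in [5, Section 3]. The algebra in Step 1 is a standard Nica–Toeplitz algebra; see [4, 8]. Bratteli, Jorgensen, Kishimoto and Werner [1, Lemma 2.2] treat row coisometries by defining a map on ordered monomials and checking that it annihilates an ideal, and we follow that scheme. They obtain positivity from a Poisson kernel, which uses word length in the free monoid. Our induction is on the number of summands, so it needs no length function.

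## 3. The proof

If a dilation exists, then $\phi$ is a compression of a $*$-homomorphism and so is completely positive. Assume from now on that $\phi$ is completely positive.

The projection $E_p$ is the unit of the ideal $\alpha_p(A)$. Hence $E_pa=E_paE_p=aE_p$ for all $a\in A$, and

$$
\beta_p(a)=\alpha_p^{-1}(E_pa)
$$

defines a unital $*$-endomorphism of $A$ with $\beta_p\alpha_p=\mathrm{id}$. Moreover $\beta_{pq}=\beta_q\beta_p$, because

$$
\alpha_{pq}(\beta_q\beta_p(a))=\alpha_p(E_q\beta_p(a))=E_{pq}E_pa=E_{pq}a .
$$

### Step 1. The algebra

Represent $A$ faithfully and unitally on a Hilbert space $L$. On $\ell^2(P)\otimes L$ define

$$
v_p(\delta_w\otimes\zeta)=\delta_{pw}\otimes\zeta,\qquad a(\delta_w\otimes\zeta)=\delta_w\otimes\beta_w(a)\zeta .
$$

This gives a representation of $P$ by isometries and a faithful unital representation of $A$. From $\beta_{pw}=\beta_w\beta_p$, and then by taking adjoints, we get

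$$
av_p=v_p\beta_p(a),\qquad v_p^*a=\beta_p(a)v_p^*.\tag{3}
$$

In particular, $\alpha_p(a)v_p=v_pa$. We also have

$$
v_p^*v_q=\begin{cases}v_sv_t^*&\text{if } ps=qt \text{ and } pP\cap qP=psP,\\ 0&\text{if } pP\cap qP=\emptyset.\end{cases}\tag{4}
$$

Indeed, $v_pv_p^*$ is the projection onto $\ell^2(pP)\otimes L$. So $v_pv_p^*v_qv_q^*$ equals $v_{ps}v_{qt}^*$ in the first case and $0$ in the second. Multiplying by $v_p^*$ on the left and by $v_q$ on the right gives (4).

By (3) and (4), a product of two monomials $v_pav_q^*$ is again such a monomial. Therefore

$$
B=\operatorname{span}\{v_pav_q^*:p,q\in P,\ a\in A\}
$$

is a unital $*$-algebra. We do not complete it.

### Step 2. The map

*There is a linear map $\Phi:B\to\mathcal B(H)$ such that*

$$
\Phi(v_pav_q^*)=T_p\phi(a)T_q^*\qquad(p,q\in P,\ a\in A).\tag{5}
$$

*Proof.* Choose a set $Q\subseteq P$ containing exactly one generator of each principal right ideal. By left cancellation, two generators of the same ideal differ by an invertible right factor. So every pair in $P\times P$ has the form $(pu,qu)$ with $q\in Q$ and $u$ invertible. Since $v_u$ is unitary, (3) and (2) give

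$$
v_{pu}av_{qu}^*=v_p\alpha_u(a)v_q^*,\qquad T_{pu}\phi(a)T_{qu}^*=T_p\phi(\alpha_u(a))T_q^* .
$$

It therefore suffices to arrange (5) for $q\in Q$. For this we show that a finite sum $\sum_{p\in P,\,q\in Q}v_pa_{p,q}v_q^*$ vanishes only if all its coefficients do.

Suppose otherwise. Among the finitely many $q$ that carry a nonzero coefficient, choose $w$ with $wP$ maximal under inclusion. For every other such $q$ we have $w\notin qP$, so $v_q^*(\delta_w\otimes\zeta)=0$. Applying the sum to $\delta_w\otimes\zeta$ gives $\sum_p\delta_p\otimes a_{p,w}\zeta=0$ for all $\zeta\in L$. Thus every $a_{p,w}$ is zero, a contradiction. $\square$

### Step 3. The map annihilates the covariance defects

*Put $d_p=E_p-v_pv_p^*$. Then*

$$
\Phi(xd_py)=0\qquad(x,y\in B,\ p\in P).\tag{6}
$$

*Proof.* Each $d_p$ is self-adjoint and commutes with $A$, by (3). In the two cases of (4) we have, respectively,

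$$
d_pv_q=v_qd_t\qquad\text{and}\qquad d_pv_q=0.\tag{7}
$$

In the first case, $v_pv_p^*v_q=v_qv_tv_t^*$ by (4). Also $E_pv_q=v_q\beta_q(E_p)=v_qE_t$, because $E_qE_p=E_{qt}=\alpha_q(E_t)$. In the second case both products vanish, by (4) and (1).

Let $J$ be the span of all elements $v_pad_rv_q^*$. It is self-adjoint and contains every $d_r$. By the adjoint of (7), the product of any monomial with $d_rv_q^*$ lies in $J$. Hence $J=\operatorname{span}\{bd_rv_q^*:b\in B,\ r,q\in P\}$. This is a left ideal, and being self-adjoint it is two-sided.

Finally, $ad_r=aE_r-v_r\beta_r(a)v_r^*$ and $aE_r=\alpha_r(\beta_r(a))$. So (2) gives

$$
\Phi(v_pad_rv_q^*)=T_p\big(\phi(aE_r)-T_r\phi(\beta_r(a))T_r^*\big)T_q^*=0 .
$$

Thus $\Phi$ vanishes on $J$. $\square$

### Step 4. Positivity

On the algebraic tensor product $M=B\otimes H$, consider Stinespring's sesquilinear form

$$
\langle x\otimes h,\ y\otimes k\rangle=\langle\Phi(y^*x)h,k\rangle .
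$$

The algebra $B$ acts on $M$ by left multiplication, and $\langle b\xi,\eta\rangle=\langle\xi,b^*\eta\rangle$. By (6), $\langle d_p\xi,\eta\rangle=0$ for all $\xi,\eta\in M$. Since $1=v_pv_p^*+(1-E_p)+d_p$, it follows that

$$
\langle\xi,\xi\rangle=\langle v_p^*\xi,v_p^*\xi\rangle+\langle(1-E_p)\xi,(1-E_p)\xi\rangle .\tag{8}
$$

*The form is positive semidefinite.*

*Proof.* Let $M_0=\operatorname{span}\{av_q^*\otimes h: a\in A,\ q\in P,\ h\in H\}$. By (3), this subspace is invariant under $A$ and under every $v_p^*$. Every $\xi\in M$ can be written as

$$
\xi=\xi_0+v_{p_1}\xi_1+\dots+v_{p_n}\xi_n,\qquad \xi_0,\dots,\xi_n\in M_0 .\tag{9}
$$

We prove $\langle\xi,\xi\rangle\ge0$ by induction on $n$.

If $n=0$, write $\xi=\sum_ia_iv_{q_i}^*\otimes h_i$. Complete positivity of $\phi$ gives

$$
\langle\xi,\xi\rangle=\sum_{i,j}\big\langle\phi(a_j^*a_i)T_{q_i}^*h_i,\ T_{q_j}^*h_j\big\rangle\ge0 .
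$$

If $n\ge1$, take $p=p_n$. Each of the operators $v_p^*$ and $1-E_p$ preserves $M_0$. By (4) and (3), each maps any subspace $v_qM_0$ into a single subspace $v_sM_0$. Each also maps the last term of (9) into $M_0$, because

$$
v_p^*v_p=1,\qquad(1-E_p)v_p=0 .
$$

Thus $v_p^*\xi$ and $(1-E_p)\xi$ both have the form (9) with $n-1$ in place of $n$. By the induction hypothesis, both terms on the right of (8) are nonnegative. $\square$

### Step 5. The dilation

Let $K$ be the Hilbert space obtained from $M$ by dividing out the null vectors and completing.

Suppose that $b$ is $v_p$, or $v_p^*$, or a contraction in $A$. Then $1-b^*b=c^*c$ for some $c\in B$: take $c=0$, $c=1-v_pv_p^*$ or $c=(1-b^*b)^{1/2}$, respectively. Hence

$$
\|b\xi\|^2=\|\xi\|^2-\|c\xi\|^2\le\|\xi\|^2 .
$$

These elements generate $B$ as an algebra, so left multiplication induces a unital $*$-representation $\rho:B\to\mathcal B(K)$.

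Since $\Phi(1)=I$, the map $h\mapsto1\otimes h$ identifies $H$ with a subspace of $K$, and $P_H\rho(b)|_H=\Phi(b)$. Put

$$
\pi=\rho|_A,\qquad V_p=\rho(v_p).
$$

Then $V$ is an isometric representation of $P$, and $(\pi,V)$ compresses to $(\phi,T)$. By (6) we have $\rho(d_p)=0$. Applying $\rho$ to the identity $\alpha_p(a)-v_pav_p^*=\alpha_p(a)d_p$ gives $\pi(\alpha_p(a))=V_p\pi(a)V_p^*$. So $(\pi,V)$ is an isometric covariant dilation.

### Step 6. Minimality and uniqueness

Let $(\pi,V)$ now be *any* isometric covariant dilation of $(\phi,T)$. For $h\in H$,

$$
\|V_p^*h\|^2=\langle\pi(E_p)h,h\rangle=\langle\phi(E_p)h,h\rangle=\|T_p^*h\|^2 .
$$

Since $T_p^*h=P_HV_p^*h$, this forces

$$
V_p^*h=T_p^*h .\tag{10}
$$

The space built in Step 5 is densely spanned by the vectors $V_p\pi(a)V_q^*h$. By (10) these equal $\pi(\alpha_p(a))V_pT_q^*h$, so that dilation is minimal.

For uniqueness, note that every isometric covariant representation satisfies the analogues of (3) and (4). For (3), we have

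$$
\pi(a)V_p=\pi(aE_p)V_p=\pi(\alpha_p(\beta_p(a)))V_p=V_p\pi(\beta_p(a)).
$$

For (4), use $V_pV_p^*=\pi(E_p)$ and (1), and argue as in Step 1.

In the first case of (4), it follows that $V_p^*\pi(c)V_q=V_s\pi(\beta_{qt}(c))V_t^*$ for $c\in A$. By (10), for $a,b\in A$ and $h,k\in H$,

$$
\langle\pi(a)V_qh,\ \pi(b)V_pk\rangle=\big\langle\phi(\beta_{qt}(b^*a))T_t^*h,\ T_s^*k\big\rangle .
$$

In the second case this inner product is $0$. In both cases it depends only on $(\phi,T)$.

So if $(\pi,V)$ and $(\pi',V')$ are minimal dilations, the assignment $\pi(a)V_ph\mapsto\pi'(a)V'_ph$ extends to a unitary. This unitary fixes $H$ pointwise and intertwines $\pi$ with $\pi'$. It also intertwines $V$ with $V'$, because $V_r\pi(a)V_p=\pi(\alpha_r(a))V_{rp}$ and likewise for $(\pi',V')$. This proves the theorem. $\blacksquare$

## 4. Why no further positivity condition is needed

Step 4 reflects an algebraic fact that does not involve $(\phi,T)$. Put $C=\operatorname{span}\{av_q^*:a\in A,\ q\in P\}$. For $x\in B$,

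$$
x^*x\equiv(v_p^*x)^*(v_p^*x)+\big((1-E_p)x\big)^*\big((1-E_p)x\big)\pmod J .
$$

The same induction, with $C$ in place of $M_0$, shows that every $x^*x$ is congruent modulo $J$ to a finite sum $\sum_jy_j^*y_j$ with $y_j\in C$. On such squares, positivity of $\Phi$ is immediate from complete positivity of $\phi$.

For $A=\mathbb C$ and $P=\mathbb N$, this is the observation that a trigonometric polynomial $f$ has the same modulus on the circle as $\bar z^{\,m}f$, which is a polynomial in $\bar z$ for large $m$. For related results on sums of squares modulo isometry relations, see [3].
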